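# An Adam–Gibbs inequality for dynamically correlated regions in supercooled liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation time of a supercooled liquid rises by many decades over a narrow range of temperature. In the same range its configurational entropy $S_c$ falls, and its motion becomes correlated over an increasing number $N_{\rm corr}$ of molecules. Using an indirect estimate of $N_{\rm corr}$, Capaccioli, Ruocco and Zamponi found that the two quantities are anti-correlated, and that the relaxation time appears to be a universal function of their product. Here we prove a universal relation between them. For jump or Brownian dynamics obeying detailed balance, $S_c$ bounds a time integral of the inverse four-point susceptibility, with an optimal constant. For a stretched exponential with exponent $\beta$ this gives $S_cN_{\rm corr}\ge\beta/4$, the inequality postulated by Adam and Gibbs. The bound holds in finite observation windows once a surface term is added to $S_c$, and this extends it to Newtonian dynamics with rare resampling of the velocities. A short-range model attains it within a factor $4\ln2$ at arbitrarily long relaxation times, so no general bound can grow with the relaxation time. Finally, we identify a second exact contribution that can grow, and discuss the exponents of the Random First Order Theory.

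## I. Introduction

Adam and Gibbs (AG) [1] argued that a region of a liquid can rearrange only if it has more than a minimal number of states. If $S_c$ is the configurational entropy per molecule (we set $K_B=1$), a cooperative rearranging region (CRR) must then contain at least ${\rm const}/S_c$ molecules. Taking the barrier to be proportional to this number, they obtained

$$\ln(\tau/\tau_0)=\frac{\mu}{TS_c}.\tag{1}$$

The Random First Order Theory (RFOT) [2,3] replaces this postulate by a balance of bulk entropy and surface tension. In dimension $d$ it predicts a mosaic length $\xi\sim S_c^{-1/(d-\theta)}$. The entropy of a region, $\sigma_{\rm CRR}\sim\xi^\theta$, then grows on cooling, and $\ln(\tau/\tau_0)\sim\sigma_{\rm CRR}^\psi$.

The number of dynamically correlated molecules is defined through the four-point susceptibility $\chi_4(t)$, which is hard to measure. Berthier et al. [4,5] bounded it from below by the response of a correlation function to temperature. For a stretched exponential, and with the configurational specific heat $\Delta C_p$ used in place of the total one, this suggests the estimates

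$$N_T=\frac{\beta^2}{e^2\,\Delta C_p}\left(\frac{d\ln\tau}{d\ln T}\right)^2,\qquad \sigma_T=S_cN_T.\tag{2}$$

Capaccioli, Ruocco and Zamponi [6] evaluated them for 45 materials. They found $N_T\propto1/S_c$ at the glass transition, and for 21 materials an approximate collapse $\log(\tau/\tau_0)={\cal F}[\sigma_T]$. Their interpretation rests on the hypothesis that $N_T$ measures the size of a CRR.

Simulations have since tested Eq. (1) and the RFOT exponents, with differing conclusions [7–9], and the role of a growing length is still debated [10,11]. Exact results are few. Montanari and Semerjian [12] related the relaxation time to a static length. The bounds of [4,5] detect the part of $\chi_4$ that is correlated with a global variable, such as the energy or the density. They do not involve $S_c$, and the temperature version does not apply to Brownian or Monte Carlo dynamics [5]. To our knowledge, no inequality between $\chi_4$ and $S_c$ has been derived.

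The aim of this paper is to derive one, and to determine how far it can be improved. The idea is that an equilibrium liquid, conditioned on the initial state of a region, is out of equilibrium. The entropy that it produces during structural relaxation is the configurational entropy of that region. Thermodynamic uncertainty relations [13–16] state that a process producing little entropy must fluctuate strongly, and here these fluctuations are the dynamical heterogeneities.

## II. Dynamical analysis

We consider $N$ particles, or $N$ lattice sites, in a periodic volume. The configuration $X_t$ is a stationary Markov process with Gibbs measure $\pi$ and semigroup $P_t=e^{tL}$. We divide the volume into $M$ equal boxes $\Lambda_k$ of side $\ell$, and set $n=N/M$. The initial configuration inside $\Lambda_k$ is called $Y_k$. Particles of the same species are not distinguished. Four remarks fix the definitions.

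**1.** We allow two kinds of dynamics. The first is a jump process,
$$Lg(z)=\nu\int K(z,dz')\,(g(z')-g(z)),$$
with $\pi(dz)K(z,dz')$ symmetric. This includes every finite Markov chain with detailed balance, with or without kinetic constraints or collective moves. The second is Brownian dynamics in a smooth potential $H$, with $L=\nabla^2-T^{-1}\nabla H\cdot\nabla$.

**2.** The overlap $Q_k(t)$ is any bounded function of $Y_k$ and $X_t$. For spins one can take $n^{-1}\sum_{i\in\Lambda_k}s_i(0)s_i(t)$. For a liquid the usual choice, with $w$ a window function, is

$$Q_k(t)=\frac1n\sum_{i:\,r_i(0)\in\Lambda_k}\ \sum_j w\big(r_i(0)-r_j(t)\big).\tag{3}$$

Denoting the average over boxes by a bar, we define

$$C(t)=\overline{\langle Q_k\rangle},\qquad \chi_\ell(t)=n\,\overline{{\rm Var}\,Q_k},\qquad \chi^{\rm iso}_\ell(t)=n\,\overline{\langle{\rm Var}(Q_k|X_0)\rangle}.\tag{4}$$

Here $\chi_\ell$ is the block susceptibility [17], and $\chi^{\rm iso}_\ell\le\chi_\ell$ is its isoconfigurational part [18]. For $M=1$ they are $\chi_4$ and $\chi_4^{\rm iso}$.

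We fix a time $s$, to be thought of as lying on the plateau of $C$, and let $q=C(s)-C(\infty)\neq0$. We set

$$N_{\rm corr}(\ell)=\sup_{t\ge s}\frac{\chi_\ell(t)}{q^2},\qquad B=\frac1{q^2}\int_s^\infty(t-s)\,\dot C(t)^2\,dt,\tag{5}$$

and write $N_{\rm corr}$ for the value at $M=1$. The number $B$ depends only on the shape of the decay. For a stretched exponential with $\tau\gg s$, the substitution $y=(t/\tau)^\beta$ gives $B=\beta\int_0^\infty ye^{-2y}dy=\beta/4$.

**3.** In finite dimension the configurational entropy depends on a time scale [19,20]. We define it as the entropy of the liquid minus the entropy explored in a time $s$ from a given initial configuration. This difference is a mutual information:

$$S_c=S_{\rm liq}-S_{\rm vib}(s)=\frac1N\,I(X_0;X_s).\tag{6}$$

The results hold for every $s$ at which it is finite. It can always be made finite by rounding the initial positions to a grid, both here and in Eq. (3).

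**4.** Static correlations between boxes are measured by

$$e_\ell=\frac1N\sum_{k=2}^M I(Y_k;Y_1,\dots,Y_{k-1}),\tag{7}$$

which vanishes for $M=1$. On a lattice it obeys the standard area law [21]. Consider a Gibbs measure with $p$ states per site, interactions of range $r$, and no global constraint. Given its inner boundary layer of thickness $r$, a box is independent of the outside. Each term in Eq. (7) is therefore at most the entropy of that layer, which has at most $2dr\ell^{d-1}$ sites. At any temperature, then,

$$e_\ell\le\Upsilon/\ell,\qquad\Upsilon=2dr\ln p.\tag{8}$$

For fluids we keep $e_\ell$ explicit.

We now establish the estimate on which the results rest. Let $(Y,Z_0)$ be random variables with $Z_0$ distributed as $\pi$ and $I=I(Y;Z_0)<\infty$. Let $Z_t$ evolve from $Z_0$ under $P_t$, with noise independent of $Y$. For a bounded function $Q(y,z)$ define

$$c(t)=\langle Q(Y,Z_t)\rangle,\qquad v(t)=\big\langle{\rm Var}\big(Q(Y,Z_t)\,|\,Y,Z_0\big)\big\rangle.\tag{9}$$

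We claim that, with the convention $0/0=0$,

$$2t^2\,c'(t)^2\le I\,v(t),\tag{10}$$

$$\int_0^\infty\frac{t\,c'(t)^2}{v(t)}\,dt\le I.\tag{11}$$

Equation (10) is the uncertainty relation for state observables of Koyuk and Seifert [15]. Equation (11) is an integrated form that we have not found in the literature. We prove both by the Cauchy–Schwarz inequality, in the spirit of [16].

Let $[\,\cdot\,]$ denote integration over the product of the law of $Y$ and $\pi$. Let $f$ be the density of $(Y,Z_0)$ with respect to this product. With $\Phi(x)=x\ln x-x+1\ge0$ we have

$$I=[\Phi(f)],\qquad c(t)=[fP_tQ],\qquad v(t)=\big[f\,\big(P_tQ^2-(P_tQ)^2\big)\big].$$

Suppose first that $f$ is bounded above and away from zero. Its normalization plays no role. Fix $t$, and for $0<u<t$ put

$$f_u=P_uf,\qquad g_u=P_{t-u}Q,\qquad V(u)=[f_u\,g_u^2],\qquad{\cal D}(u)=-\frac{d}{du}[\Phi(f_u)].$$

The function ${\cal D}$ does not depend on $t$, and $\int_0^\infty{\cal D}\,du\le[\Phi(f)]$ because $\Phi\ge0$. Since $L$ is self-adjoint, $V(t)-V(0)=v(t)$, and for every $u$

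$$c'(t)=[f_u\,Lg_u],\qquad V'(u)=[f_u\,(Lg_u^2-2g_uLg_u)],\qquad{\cal D}(u)=-[\ln f_u\,Lf_u].$$

For Brownian dynamics these three quantities equal $-[\nabla f_u\cdot\nabla g_u]$, $2[f_u|\nabla g_u|^2]$ and $[|\nabla f_u|^2/f_u]$.

For a jump process, let $\delta$ denote the change across a jump, and let $\tilde f$ be the arithmetic mean of $f_u$ at its two ends. Let $\{\cdot\}$ denote integration over $Y$ and over the symmetric measure $\nu\,\pi(dz)K(z,dz')$. Then

$$c'(t)=-\tfrac12\{\delta f_u\,\delta g_u\},\qquad V'=\{\tilde f\,(\delta g_u)^2\},\qquad{\cal D}=\tfrac12\{\delta f_u\,\delta\ln f_u\}\ge\tfrac12\{(\delta f_u)^2/\tilde f\}.$$

The last step holds because the logarithmic mean does not exceed the arithmetic mean. In both cases the Cauchy–Schwarz inequality gives

$$c'(t)^2\le\tfrac12\,{\cal D}(u)\,V'(u).\tag{12}$$

The left side does not depend on $u$. We take square roots, multiply by a weight $a(u)\ge0$, integrate, and use Cauchy–Schwarz again:

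$$c'(t)^2\left(\int_0^ta\,du\right)^2\le\frac{v(t)}2\int_0^ta^2\,{\cal D}\,du.\tag{13}$$

The choice $a=1$ gives Eq. (10). The choice $a=u$ gives

$$\frac{t\,c'(t)^2}{v(t)}\le\frac2{t^3}\int_0^tu^2\,{\cal D}(u)\,du.$$

Integrating over $t$ and exchanging the integrals, as in Hardy's inequality, turns the right side into $\int_0^\infty{\cal D}\,du$. This gives Eq. (11).

For general $f$, apply the result to $f^{(m)}=\min(m,\max(f,1/m))$. We have $\Phi(f^{(m)})\le\Phi(f)$, and $f^{(m)}\to f$ in $L^1$. For $t>0$, both $c'(t)=[fLP_tQ]$ and $v(t)$ are integrals of $f$ against bounded functions, so they converge. Equation (10) passes to the limit directly, and Eq. (11) does so by Fatou's lemma. This completes the proof.

## III. Results

We apply Eqs. (10) and (11) to each box, with $Y=Y_k$ and $Z_u=X_{s+u}$. The relevant information is $I_k=I(Y_k;X_s)$, which is the configurational entropy of the region $\Lambda_k$. Particle labels at time $s$ do not affect it, since they are uniformly distributed once the unlabelled configurations are given.

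Writing $Y_{<k}=(Y_1,\dots,Y_{k-1})$, we have

$$I_k\le I(Y_k;X_s,Y_{<k})=I(Y_k;Y_{<k})+I(Y_k;X_s|Y_{<k}).$$

By the chain rule, the last terms sum to $I(X_0;X_s)$. Hence

$$\overline{I_k}\le n\,(S_c+e_\ell).\tag{14}$$

By the Markov property, $v_k(u)$ is the mean variance of $Q_k(s+u)$ given $X_0$ and $X_s$. Removing the conditioning on $X_s$ can only increase it, so $n\,\overline{v_k}\le\chi_\ell^{\rm iso}$. Finally, $\dot C=\overline{c_k'}$, and Cauchy–Schwarz gives $\dot C^2/\overline{v_k}\le\overline{c_k'^2/v_k}$. Averaging Eq. (11) over the boxes yields our main result.

*For every dynamics and overlap of Section II, at every temperature, system size and box size,*

$$\boxed{\ \int_s^\infty\frac{(t-s)\,\dot C(t)^2}{\chi_\ell^{\rm iso}(t)}\,dt\ \le\ S_c+e_\ell\ }\tag{15}$$

Similarly, averaging the square root of Eq. (10) gives, for each $t>s$,

$$(S_c+e_\ell)\,\chi^{\rm iso}_\ell(t)\ge2(t-s)^2\,\dot C(t)^2.\tag{16}$$

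Bounding the denominator of Eq. (15) by its maximum, we find

$$N_{\rm corr}(\ell)\ge\frac{B}{S_c+e_\ell}.\tag{17}$$

For the whole system this is the AG inequality, with an explicit constant:

$$\sigma_{\rm CRR}\equiv S_c\,N_{\rm corr}\ \ge\ B,\qquad B=\beta/4\ \text{ for a stretched exponential}.\tag{18}$$

It involves the true $\chi_4$, and assumes nothing about the existence or shape of CRR. Since it comes from the isoconfigurational variance, it also holds when all conserved quantities are fixed.

For finite-range lattice models, Eqs. (8) and (17) give

$$N_{\rm corr}(\ell)\ge\frac{B}{S_c+\Upsilon/\ell}.\tag{19}$$

The block susceptibility is thus at least of order $B\ell/\Upsilon$ up to $\ell\sim\Upsilon/S_c$. The correlations required by Eq. (18) are therefore present within that distance, and cannot all be due to a weak tail of much longer range. The denominator has the bulk-plus-surface form of RFOT, although no mosaic was assumed.

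The finite-box result also allows us to treat inertial motion. Consider a translation-invariant liquid that follows Newton's equations, with all velocities redrawn from the Maxwell distribution at intervals $t_0$. The positions at these instants form a Markov chain. Its kernel $K$ is reversible, because the Hamiltonian flow preserves the Maxwell–Boltzmann measure and is inverted by reversing the velocities.

Let $s$ be a multiple of $t_0$, set $C_j=C(s+jt_0)$, and take the supremum in Eq. (5) over these times. Suppose that $|C_{j+1}-C_j|\le A/(j+1)$, which means that $C$ has a bounded slope in logarithmic time.

Starting from $X_s$, let the chain make a Poisson number $J$ of steps, with mean $u/t_0$. As a function of $u$ this is a jump process with $\nu=1/t_0$, so Eq. (11) applies with $c(u)=\langle C_J\rangle$. The Poincaré inequality for a Poisson variable is ${\rm Var}\,h(J)\le\langle J\rangle\langle(h(J+1)-h(J))^2\rangle$. Also,

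$$\big\langle(J+1)^{-2}\big\rangle\le2\big\langle(J+1)^{-1}(J+2)^{-1}\big\rangle\le2/\langle J\rangle^2.$$

Together these give ${\rm Var}\,C_J\le2A^2t_0/u$. Conditioning on $J$, we obtain $v_k\le{\rm Var}\,Q_k\le q^2N_{\rm corr}(\ell)/n+2A^2t_0/u$. Equations (11) and (14) then give

$$\int_0^\infty\frac{u\,c'(u)^2}{q^2N_{\rm corr}(\ell)+2A^2nt_0/u}\,du\le S_c+e_\ell.\tag{20}$$

The function $c$ is $C$ smoothed over a relative time window $\sqrt{t_0/u}$. For $u\sim\tau$ the extra term in the denominator is of order $nt_0/\tau$. With $\tau=100$ s, $t_0=1$ ns and $n=10^6$, this ratio is $10^{-5}$. Equation (17) is thus recovered for a molecular liquid whose thermostat acts far more slowly than its vibrations. The argument needs a finite box, since the correction is proportional to $n$.

We next ask whether these bounds can be improved. Three examples answer the question.

*The constant in Eq. (15) is optimal.* Take one free Brownian particle on a circle of unit length, with $Q$ the squared distance from its starting point. As $t\to0$ we have $\dot C\sim2$ and $\chi_4^{\rm iso}\sim8t^2$. As $s\to0$, the left side of Eq. (15) is therefore at least $(\frac12-o(1))\ln(1/s)$. The right side is $\frac12\ln(1/s)+O(1)$, so their ratio tends to one.

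*Equation (17) is tight up to a constant, at arbitrarily large $\tau$.* Take Ising spins on a $d$-dimensional lattice, with ferromagnetic bonds along the first axis only. Cut every $\lambda$-th bond, with $\lambda\ge2$, so that the system consists of independent rods. Use single-spin heat-bath dynamics at unit rate, and let $T\to0$ at fixed $\lambda$. No vibrational entropy remains in this limit, so we set $s=0$, which gives $q=1$.

Let $\ell$ divide $\lambda$, and align the boxes with the cuts. Then $Q_k$ is an average of $\ell^{d-1}$ independent variables in $[-1,1]$, so $\chi_\ell\le\ell$. The quantity $S_c+e_\ell$ is the entropy per site of a box, and tends to $(\ln2)/\ell$. In the same way, $\chi_4\le\lambda$ and $S_c\to(\ln2)/\lambda$.

At $T=0$ a rod has two absorbing states, and all other states are transient. Exactly one nonzero eigenvalue of its generator, $-1/\tau$, therefore tends to zero with $T$. The function $C$ is a positive mixture of decaying exponentials, and it tends to one at each fixed time. The weight of $e^{-t/\tau}$ must then tend to one, which gives $B\ge\frac14-o(1)$. For all these boxes, and for the whole system,

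$$\tfrac14-o(1)\ \le\ (S_c+e_\ell)\,N_{\rm corr}(\ell)\ \le\ \ln2+o(1),\qquad\tau\to\infty.\tag{21}$$

Thus $\sigma_{\rm CRR}$ can stay bounded while $\tau$ diverges and $S_c$ is arbitrarily small. No relation $\log(\tau/\tau_0)={\cal F}[\sigma_{\rm CRR}]$ with locally bounded ${\cal F}$ holds for all short-range systems.

*There is no inequality in the opposite direction.* Take independent cubes of $b^d$ aligned $p$-state spins, each redrawn as a whole at rate $1/\tau$. Let $Q$ be the fraction of sites that agree with their initial value. With $s=0$ we have $S_c=b^{-d}\ln p$, $q=1-1/p$ and $\sup_t\chi_4=b^d/4$. Hence $\sigma_{\rm CRR}=\ln p/(4q^2)$, which is unbounded in $p$ at fixed $\tau$.

The values of $\sigma_T$ at the glass transition in Table I of [6] are a few hundred, far above $\beta/4$. A contribution of this form can come from the remaining part of the variance, $\chi_4-\chi_4^{\rm iso}=N\,{\rm Var}\langle Q|X_0\rangle$. We bound it by the projection argument of [4,5], adapted to a heat bath.

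Equilibrate the system at a temperature $T_f$, transfer it to the bath at $T$ at time $-s$, and measure $C$ between times $0$ and $t$. Let $R(t)$ be the derivative of the result with respect to $\ln T_f$ at $T_f=T$. Only the initial measure depends on $T_f$. Reversibility and the Markov property therefore give

$$TR={\rm Cov}\big(H(X_{-s}),Q\big)={\rm Cov}\big(P_sH(X_0),\langle Q|X_0\rangle\big).$$

Moreover, ${\rm Var}\,P_sH={\rm Cov}(H(X_0),H(X_{2s}))\equiv NT^2\Delta c$. Here $\Delta c$ is the part of the specific heat that has not yet relaxed at a time $2s$ after a small temperature step. By Cauchy–Schwarz, $\chi_4-\chi_4^{\rm iso}\ge R^2/\Delta c$. Adding Eq. (16), we find

$$S_c\,\chi_4(t)\ \ge\ 2(t-s)^2\,\dot C(t)^2+\frac{S_c}{\Delta c}\,R(t)^2.\tag{22}$$

For a stretched exponential with fixed $q$ and $\beta$, write $R=\eta\,T\partial_TC$ at $t=\tau\gg s$, and identify $\Delta c$ with $\Delta C_p$. Then Eq. (22) reads

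$$\sigma_{\rm CRR}\ge2\beta^2/e^2+\eta^2\sigma_T.$$

The quantity studied in [6] thus enters an exact bound for stochastic dynamics, multiplied by $\eta^2$. The factor $\eta$ is the share of the temperature dependence that is carried by the initial structure, and a temperature-jump experiment measures it.

## IV. Exponents

Suppose that $S_c$ vanishes linearly at a temperature $T_K$, while $B$ stays away from zero. Then Eq. (18) forces $N_{\rm corr}$ to diverge at least as $(T-T_K)^{-1}$, whatever the mechanism of relaxation.

We can also locate these correlations in space. In a finite-range lattice model with $|Q_k|\le1$, let $\xi_*$ be the smallest box size for which $N_{\rm corr}(\ell)\ge B/(2S_c)$. The trivial bound $\chi_\ell\le\ell^d$ and Eq. (19) give

$$\left(\frac{Bq^2}{2S_c}\right)^{1/d}\le\ \xi_*\ \le\ \frac{\Upsilon}{S_c},\tag{23}$$

with the right side rounded up to an allowed box size. The lower limit is the AG length, and the upper limit is the mosaic length with $\theta=d-1$. Both are attained up to constants: the first by the cubes with $p=2$, and the second by the rods. The length $\xi_*$ need not be the one at which $\chi_\ell$ saturates.

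The exponents reported in [6] have a different origin. Let ${\cal L}=\ln(\tau/\tau_0)$ and $x=\Delta C_p/S_c$, with $\Delta C_p=dS_c/d\ln T$. If Eq. (1) holds, then $d{\cal L}/d\ln T=-{\cal L}(1+x)$, and Eq. (2) becomes

$$\sigma_T=\frac{\beta^2}{e^2}\,\frac{(1+x)^2}{x}\,{\cal L}^2.\tag{24}$$

In Table I of [6], $S_c$ varies by a factor of ten. The ratio $x$ ranges from $0.57$ to $6.3$, so $(1+x)^2/x$ lies between $4$ and $8.5$. Apart from the factor $\beta^2$, a collapse within a factor of about two therefore follows from Eq. (1) alone.

Near $T_K$ we have $x\propto{\cal L}$. At fixed $\beta$ this gives $\sigma_T\propto{\cal L}^3$ and $N_T\propto{\cal L}^4$, the latter being implicit in [5]. The identifications $\sigma_T\sim N_T^{\theta/d}$ and ${\cal L}\sim\sigma_T^\psi$ then yield $\theta=9/4$ and $\psi=1/3$ in three dimensions. These are close to the values $\theta\approx2.2$–$2.5$ and $\psi\approx0.4$–$0.5$ fitted in [6]. The fitted exponents should therefore not be taken as evidence for RFOT that is independent of Eq. (1).

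## V. Conclusions

We have shown that *i)* the configurational entropy bounds the four-point susceptibility from below through Eq. (15), whose constant is optimal; *ii)* the AG inequality $N_{\rm corr}\ge B/S_c$ follows, and holds in finite windows with a surface term; and *iii)* this inequality is tight within a factor $4\ln2$ at arbitrarily long relaxation times. The anti-correlation observed in [6] thus has an exact one-sided counterpart at every temperature. The universal function of the relaxation time has no such general counterpart, although it may still describe molecular liquids through the second term of Eq. (22).

These results have three limits. They use the entropy of Eq. (6), which the calorimetric excess over the crystal only approximates. They concern overlaps that ignore particle labels. They also require a reversible Markov dynamics: Newtonian motion is covered with rare resampling of the velocities, but not in strict isolation. All the quantities in Eq. (15) can be estimated in simulations, which would show how closely realistic glass formers approach the bound.
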